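\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[$\cR$-Limits and the Essential Spectrum]{On the Graphs for Which $\cR$-Limits Determine the Essential Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
The essential spectrum of a Schr\"odinger operator on a tree of bounded degree is the union of the spectra of its $\cR$-limits, but there are graphs on which this formula fails. We show that it holds for all bounded potentials on a graph of bounded degree if and only if the graph has Yu's property A. On vertex-transitive graphs, arbitrarily small potentials suffice to detect the failure.

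For every graph we compute the largest possible error at the top of the spectrum. It is at most $d-2\sqrt{d-1}$ when the degrees are at most $d$, and this bound is sharp. We also prove that every point of the essential spectrum carries a bounded generalized eigenfunction of some $\cR$-limit, and that the converse holds for all potentials exactly when the graph has uniform subexponential growth. Finally, we characterize the graphs on which the union of the spectra of the $\cR$-limits is always closed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an infinite connected graph with vertex set $V$, in which each vertex has at most $d$ neighbors. We write $x\sim y$ for adjacent vertices and $B_r(x)$ for the closed ball of radius $r$ about $x$. By a Jacobi operator on $G$ we mean an operator on $\ell^2(V)$ of the form
\[
(H\psi)(x)=\sum_{y\sim x}a_{x,y}\psi(y)+b(x)\psi(x),
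\]
with $a_{x,y}=a_{y,x}\geq0$ and $b$ real, both bounded. When $a\equiv1$ we call $H$ a Schr\"odinger operator and write $H=A+Q$, where $A$ is the adjacency operator. Since $\Delta=A-\deg$, these are exactly the bounded potential perturbations of the Laplacian.

An $\cR$-limit of $H$ is a local limit of $H$, viewed from a sequence of vertices that tends to infinity (see Section \ref{sec:prelim}). Let $\cR(H)$ be the set of $\cR$-limits, and $\cR(G)$ the set of graphs on which they act. Let $\sigma_\infty(L)$ be the set of $\lambda\in\mathbb C$ for which $Lf=\lambda f$ has a nonzero bounded solution, and put
\[
\Sigma(H)=\bigcup_{L\in\cR(H)}\sigma(L),\qquad
\Sigma_\infty(H)=\bigcup_{L\in\cR(H)}\sigma_\infty(L).
\]
On $\mathbb N$ and on $\mathbb Z^n$ the essential spectrum has two descriptions,
\begin{align}
\sigma_\ess(H)&=\Sigma(H),\label{eq:LS}\\
\sigma_\ess(H)&=\Sigma_\infty(H)\label{eq:inf}
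\end{align}
(see \cite{LS,CWL,Simon} and the references there). Breuer, Denisov and Eliaz \cite{BDE} introduced $\cR$-limits on graphs. They showed that $\Sigma(H)\subseteq\sigma_\ess(H)$ always holds, obtained \eqref{eq:LS} on regular trees with a closure on the right, and constructed a graph on which \eqref{eq:LS} fails even with the closure. The purpose of this paper is to determine exactly the graphs on which \eqref{eq:LS} and \eqref{eq:inf} hold.

Two geometric notions are involved. A \emph{partition of unity of range $R$} is a countable family $j=\{j_\alpha\}$ of nonnegative functions on $V$, each supported in a ball of radius $R$, with $\sum_\alpha j_\alpha^2=1$. Its localization error is the matrix
\[
E_j(x,y)=1-\sum_\alpha j_\alpha(x)j_\alpha(y)=\frac12\sum_\alpha\big(j_\alpha(x)-j_\alpha(y)\big)^2\qquad(x\sim y),
\]
all other entries being zero. Set
\[
\kappa_R(G)=\inf\{\|E_j\|: j\text{ has range }R\},\qquad \kappa(G)=\lim_{R\to\infty}\kappa_R(G).
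\]
The graph has \emph{property A} if $\kappa(G)=0$. This is one of the standard equivalent forms of Yu's definition \cite{Yu} (see Section \ref{sec:prelim}). A family of graphs has property A \emph{uniformly} if $\kappa_R\to0$ uniformly on the family. Trees of degree at most $d$ form such a family. The second notion is growth: $G$ has \emph{uniform subexponential growth} if $r^{-1}\log\sup_x|B_r(x)|\to0$.

The strongest general results we know of are the following (see also \cite{Eliaz,HS}).

\begin{theorem}[\v Spakula--Willett \cite{SW}, Beckus--Eliaz \cite{BE}]\label{thm:known}
If $G$ has property A, then \eqref{eq:LS} holds for every Jacobi operator. If $G$ has uniform subexponential growth, then \eqref{eq:LS} and \eqref{eq:inf} hold for every Schr\"odinger operator. If the balls about one vertex grow subexponentially, then $\sigma_\ess(H)\subseteq\Sigma_\infty(H)$ for every Schr\"odinger operator.
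\end{theorem}

\v Spakula and Willett treat all band-dominated operators, that is, norm limits of operators of finite range. They show that property A is necessary for that class, using the noncompact ghost operators of Roe and Willett \cite{RW}. Such operators have infinite range, so this does not decide the question for Jacobi operators. Our first result is that the choice of a potential is already enough.

\begin{theorem}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has property A.
\item[(ii)] $\sigma_\ess(H)=\Sigma(H)$ for every Jacobi operator $H$ on $G$.
\item[(iii)] $\max\sigma_\ess(H)=\sup\Sigma(H)$ for every Schr\"odinger operator $H$ on $G$.
\end{enumerate}
If $G$ is vertex-transitive, they are also equivalent to
\begin{enumerate}
\item[(iv)] There is $\varepsilon>0$ such that $\max\sigma_\ess(A+Q)=\sup\Sigma(A+Q)$ whenever $\|Q\|_\infty\leq\varepsilon$.
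\end{enumerate}
\end{theorem}

A Cayley graph has property A exactly when the group is exact \cite{Ozawa}, and finitely generated groups that are not exact exist \cite{Gromov,Osajda}. On their Cayley graphs, \eqref{eq:LS} fails for arbitrarily small perturbations of the Laplacian, even with a closure.

The size of the failure can be computed.

\begin{theorem}\label{thm:defect}
\begin{enumerate}
\item[(a)] With the supremum taken over all Schr\"odinger operators on $G$,
\[
\sup_H\big(\max\sigma_\ess(H)-\sup\Sigma(H)\big)=\kappa(G)\leq d-2\sqrt{d-1}.
\]
For each $d\geq3$ there is a graph with $\kappa(G)=d-2\sqrt{d-1}$.
\item[(b)] If $d\geq400$, then $\dist(\lambda,\Sigma(H))\leq d-2\sqrt{d-1}$ for every Schr\"odinger operator $H$ and every $\lambda\in\sigma_\ess(H)$. This bound is sharp. It is false for $d=3$.
\end{enumerate}
\end{theorem}

For \eqref{eq:inf}, one inclusion needs no growth hypothesis, while the hypothesis used in \cite{BE} for the other cannot be weakened.

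\begin{theorem}\label{thm:growth}
\begin{enumerate}
\item[(a)] For every $G$ and every Jacobi operator $H$ on $G$, we have $\sigma_\ess(H)\subseteq\Sigma_\infty(H)$.
\item[(b)] If $G$ has uniform subexponential growth, then equality holds for every Jacobi operator. Otherwise there is a Schr\"odinger operator $H$ on $G$ for which $\Sigma_\infty(H)$ contains a real number larger than $\max\sigma(H)$.
\end{enumerate}
\end{theorem}

The remaining question is when $\Sigma(H)$ is closed. The answer is given by a condition strictly weaker than property A. It is satisfied by the counterexample of \cite{BDE}, whose $\cR$-limits are trees.

\begin{theorem}\label{thm:closed}
If $\cR(G)$ has property A uniformly, then $\Sigma(H)$ is closed for every Jacobi operator on $G$. Otherwise there is a Schr\"odinger operator on $G$ for which $\Sigma(H)$ is not closed.
\end{theorem}

\paragraph*{Remarks}
\begin{enumerate}
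\item The positive halves of Theorems \ref{thm:A}, \ref{thm:growth}(b) and \ref{thm:closed} are known or follow by known methods: the localization of Last and Simon \cite{LS}, the iteration of Lindner and Seidel \cite{LiSe} as used in \cite{SW}, and Shnol's argument. We include their short proofs. What is new is the three converses, Theorem \ref{thm:defect}, and Theorem \ref{thm:growth}(a).

\item Our potentials are Lagrange multipliers for an optimal localization problem. Duality arguments for property A appear in the work of Sako \cite{Sako}, Elek \cite{Elek}, and Elek and Tim\'ar \cite{ET}. Elek's theorem that uniform local amenability implies property A offers another route to the implication (iii)$\Rightarrow$(i). A notion related to the condition in Theorem \ref{thm:closed} was studied by Pillon \cite{Pillon}.

\item The inequality in Theorem \ref{thm:defect}(a) is of Alon--Boppana type. As in \cite{Hoory}, the proof uses the non-backtracking walk. The extremal graph is a small modification of the example in \cite{BDE}. We have not determined whether the bound in (b) holds for $4\leq d<400$.
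\end{enumerate}

Section \ref{sec:prelim} collects the facts we need about $\cR$-limits and localization. The potentials are constructed in Section \ref{sec:pot}. Sections \ref{sec:A}--\ref{sec:closed} contain the proofs of Theorems \ref{thm:A}--\ref{thm:closed}, and an elementary inequality is proved in the Appendix.

\section{$\cR$-Limits and Localization}\label{sec:prelim}

A rooted Jacobi operator is a triple $(J,G',o)$, where $J$ is a Jacobi operator on $G'$ and $o$ is a vertex of $G'$. We say that $(J_n,G_n,o_n)$ converges to $(J,G',o)$ if there are radii $r_n\to\infty$ and root-preserving isomorphisms between the subgraphs induced on $B_{r_n}(o)$ and $B_{r_n}(o_n)$, under which the coefficients of $J_n$ converge pointwise to those of $J$. This convergence is metrizable on isomorphism classes. By a diagonal argument, the operators with given bounds on degrees and coefficients form a compact space.

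The set $\cR(H)$ consists of the limits of $(H,G,v_n)$ along sequences $v_n\to\infty$, meaning that $v_n$ leaves every finite set. It is compact and invariant under change of root, and the same is true of $\cR(G)$. We often omit the graph and the root from the notation.

\begin{remark*}
We allow all sequences $v_n\to\infty$, as in \cite{BE}. The definition in \cite{BDE} places them on a path that moves monotonically away from an origin. Taken literally, this gives too few limits. On a regular tree, let $x_n$ lie at distance $n$ from a fixed ray, in a branch leaving its $n$th vertex, and let $Q$ be a large constant on $\{x_n\}$ and zero elsewhere. Every limit along a ray has zero potential, yet $Q$ creates essential spectrum above $d$.
\end{remark*}

Write $\Lambda(J)=\max\sigma(J)$, $\Lambda_\ess(H)=\max\sigma_\ess(H)$ and $\Lambda_\cR(H)=\sup\Sigma(H)$. With $\varphi$ ranging over the unit vectors supported in $B_R(v)$, and $\lambda\in\mathbb R$,
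\begin{align}
\Lambda_\cR(H)&=\sup_R\,\limsup_{v\to\infty}\,\max_\varphi\,(\varphi,H\varphi),\label{eq:top}\\
\dist(\lambda,\Sigma(H))&=\inf_R\,\liminf_{v\to\infty}\,\min_\varphi\|(H-\lambda)\varphi\|.\label{eq:dist}
\end{align}
Indeed, for fixed $R$ the maximum and the minimum are continuous functions of the rooted operator, so the upper and lower limits are their extreme values on $\cR(H)$. For a fixed $L\in\cR(H)$ they tend monotonically to $\Lambda(L)$ and $\dist(\lambda,\sigma(L))$ as $R\to\infty$. In particular, $\Lambda_\cR(A+Q)$ is a convex function of $Q$.

By Weyl's criterion, $\lambda\in\sigma_\ess(H)$ if and only if there are unit vectors $\psi_n$, with supports tending to infinity, such that $\|(H-\lambda)\psi_n\|\to0$. We call these Weyl sequences. Thus \eqref{eq:dist} gives $\Sigma(H)\subseteq\sigma_\ess(H)$. Also, $\Lambda_\ess(H)\geq\limsup(\psi_n,H\psi_n)$ for every orthonormal sequence $\psi_n$.

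To \emph{merge} several members of a partition of unity is to replace them by the square root of the sum of their squares. By the Cauchy--Schwarz inequality this does not increase any entry of $E_j$. The entries are nonnegative, so it does not increase the norm either. We may therefore assume, when convenient, that a partition of range $R$ is indexed by $z\in V$, with $\supp j_z\subseteq B_R(z)$.

The norm of $E_j$ lies between its largest entry and $d$ times that entry. Taking $\xi_x(z)=j_z(x)$, and conversely $j_z(x)=|\xi_x(z)|$, we see that $\kappa(G)=0$ if and only if for each $\varepsilon>0$ there are $R$ and unit vectors $\xi_x\in\ell^2(B_R(x))$ with $\|\xi_x-\xi_y\|<\varepsilon$ for $x\sim y$. This is the usual formulation of property A \cite{Willett}.

For a Schr\"odinger operator $H$, direct expansion gives the IMS formula
\begin{equation}\label{eq:IMS}
(\psi,H\psi)=\sum_\alpha(j_\alpha\psi,Hj_\alpha\psi)+(\psi,E_j\psi).
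\end{equation}
For a positive function $h$ and finitely supported $f$, it also gives the ground state identity
\begin{equation}\label{eq:GS}
(hf,H(hf))=\sum_xh(x)(Hh)(x)|f(x)|^2-\sum_{\{x,y\}:\,x\sim y}h(x)h(y)|f(x)-f(y)|^2.
\end{equation}

For a Jacobi operator $J$, let $C_j(J)$ be the supremum of $(\sum_\alpha\|[J,j_\alpha]\psi\|^2)^{1/2}$ over unit vectors $\psi$. The next lemma is a form of the localization estimate of \cite{LS}.

\begin{lem}\label{lem:loc}
We have $C_j(J)\leq d\|a\|_\infty(2\|E_j\|)^{1/2}$. For each $\psi\neq0$ and $\lambda\in\mathbb R$ there is $\alpha$ such that $j_\alpha\psi\neq0$ and
\begin{equation}\label{eq:loc}
\frac{\|(J-\lambda)j_\alpha\psi\|}{\|j_\alpha\psi\|}\leq\frac{\|(J-\lambda)\psi\|}{\|\psi\|}+C_j(J).
\end{equation}
Moreover, $\dist(\lambda,\Sigma(J))\leq C_j(J)$ for every $\lambda\in\sigma_\ess(J)$.
\end{lem}

\begin{proof}
The commutator is
\begin{equation}\label{eq:comm}
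([J,j_\alpha]\psi)(x)=\sum_{y\sim x}a_{x,y}\big(j_\alpha(y)-j_\alpha(x)\big)\psi(y).
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality, since $\sum_\alpha(j_\alpha(y)-j_\alpha(x))^2\leq2\|E_j\|$ for $x\sim y$. By the triangle inequality,
\[
\Big(\sum_\alpha\|(J-\lambda)j_\alpha\psi\|^2\Big)^{1/2}\leq\|(J-\lambda)\psi\|+C_j(J)\|\psi\|.
\]
As $\sum_\alpha\|j_\alpha\psi\|^2=\|\psi\|^2$, some $\alpha$ satisfies \eqref{eq:loc}. For the last claim, apply \eqref{eq:loc} to a Weyl sequence and use \eqref{eq:dist}.
\end{proof}

\section{Construction of the Potentials}\label{sec:pot}

We first record that a very negative potential acts almost as a Dirichlet condition. For $M>d$ put $\eta_M=d^2/(M-d)$.

\begin{lem}\label{lem:wall}
If $H=A+Q$ and $Q=-M$ outside a set $F$, then
\[
(\varphi,H\varphi)\leq(1_F\varphi,H1_F\varphi)+\eta_M\|\varphi\|^2.
\]
\end{lem}

\begin{proof}
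Let $s=\|1_F\varphi\|$ and $t=\|\varphi-1_F\varphi\|$. Since $\|A\|\leq d$, the remaining terms of the form are at most $2dst-(M-d)t^2\leq\eta_Ms^2$.
\end{proof}

For finitely supported $\psi\geq0$ define
\[
e_R(\psi)=\inf\{(\psi,E_j\psi): j\text{ has range }R\}.
\]
This quantity is monotone in $\psi$ and homogeneous of degree two.

\begin{lem}\label{lem:minimax}
The supremum of $e_R(\psi)$ over finitely supported unit vectors $\psi\geq0$ is $\kappa_R(G)$. The supremum over those that vanish on a given finite set $K$ is at least $\kappa(G)$.
\end{lem}

\begin{proof}
Index the partitions by $V$ and put $p_z=j_z^2$. Choosing $p$ amounts to choosing a probability vector on $B_R(x)$ for each $x$. Thus $p$ ranges over a convex set that is compact in the product topology. Let $w=\psi^2$ range over the finitely supported probability vectors on $V\setminus K$, with the $\ell^1$ topology. Then
\[
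\Phi(p,w):=(\psi,E_j\psi)=\sum_x\sum_{y\sim x}\Big(1-\sum_z\sqrt{p_z(x)p_z(y)}\Big)\sqrt{w(x)w(y)}.
\]
The geometric mean is concave and the bracket is nonnegative. Hence $\Phi$ is convex in $p$ and concave in $w$, and it is continuous in each variable. For such a function on a product of two convex sets, the first of them compact, Sion's minimax theorem \cite{Sion} asserts that $\sup_w\min_p\Phi=\min_p\sup_w\Phi$. As $E_j$ has nonnegative entries, this reads
\[
\sup_\psi e_R(\psi)=\min_j\|1_{V\setminus K}E_j1_{V\setminus K}\|.
\]
The case $K=\emptyset$ is the first claim.

For the second, take a minimizing $j$ and merge the finitely many $j_z$ that are nonzero somewhere within distance one of $K$. The new partition $j'$ has finite range. The matrix $E_{j'}$ vanishes on the edges that meet $K$ and is at most $E_j$ on the others. So $\kappa(G)\leq\|E_{j'}\|\leq\|1_{V\setminus K}E_j1_{V\setminus K}\|$.
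\end{proof}

\begin{lem}\label{lem:mult}
Let $\psi\geq0$ have finite support $F\neq\emptyset$. For each $R$ there is $U:F\to(-\infty,0]$ such that
\[
(\psi,(A+U)\psi)=e_R(\psi),
\]
while $(\varphi,(A+U)\varphi)\leq0$ for every $\varphi$ supported in a set of the form $F\cap B_R(z)$.
\end{lem}

\begin{proof}
For $w\in[0,\infty)^F$, let $g(w)$ be the maximum of $\sum_{z\in V}(\varphi_z,A\varphi_z)$ over the families of functions $\varphi_z\geq0$, supported in $F\cap B_R(z)$, with $\sum_z\varphi_z^2=w$. In the variables $\varphi_z^2$ the constraint is linear and the objective is concave. So $g$ is concave and positively homogeneous of degree one.

The admissible families for $w=\psi^2$ are exactly the families $j_z\psi$ with $j$ a partition of range $R$: divide by $\psi$ on $F$, and set $j_z(x)=\delta_z(x)$ for $x\notin F$. Hence \eqref{eq:IMS} gives $g(\psi^2)=(\psi,A\psi)-e_R(\psi)$.

The point $\psi^2$ lies in the interior of $[0,\infty)^F$, so $g$ has a supergradient $-U$ there. By homogeneity,
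\[
g(w)\leq-\sum_{x\in F}U(x)w(x)\qquad\text{for all }w,
\]
with equality at $w=\psi^2$. The equality is the first assertion. If $\varphi$ is supported in $F\cap B_R(z)$, then $(\varphi,A\varphi)\leq g(|\varphi|^2)\leq-(\varphi,U\varphi)$. Taking $\varphi=\delta_x$ shows that $U\leq0$.
\end{proof}

The multiplier $U$ need not be bounded uniformly in $R$. Lemma \ref{lem:wall} allows us to truncate it.

\begin{prop}\label{prop:glue}
Let $\psi_n\geq0$ be finitely supported unit vectors whose supports are at mutual distance at least $2$. For every $M>d$ there is $Q:V\to[-M,0]$ such that
\[
(\psi_n,(A+Q)\psi_n)\geq e_n(\psi_n)\ \text{ for all }n,\qquad\Lambda_\cR(A+Q)\leq\eta_M.
\]
\end{prop}

\begin{proof}
Let $U_n$ be given by Lemma \ref{lem:mult} for $\psi_n$ and $R=n$. Put $Q=\max(U_n,-M)$ on $\supp\psi_n$, and $Q=-M$ elsewhere. The first inequality is clear.

Let $F=\{Q>-M\}$ and fix $R$. For all but finitely many $v$, the ball $B_R(v)$ meets $\supp\psi_n$ only for $n\geq R$. If $\varphi$ is supported in such a ball, then $1_F\varphi$ is a sum of pieces lying in the different sets $F\cap\supp\psi_n$. No edge joins two pieces, and $Q=U_n$ on the $n$th. So $(1_F\varphi,(A+Q)1_F\varphi)\leq0$. Now apply Lemma \ref{lem:wall} and \eqref{eq:top}.
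\end{proof}

\begin{prop}\label{prop:kappa}
$\sup_Q\big(\Lambda_\ess(A+Q)-\Lambda_\cR(A+Q)\big)=\kappa(G)$.
\end{prop}

\begin{proof}
Apply \eqref{eq:IMS} to a Weyl sequence for $\Lambda_\ess(H)$. By \eqref{eq:top}, the sum over $\alpha$ is at most $\Lambda_\cR(H)+o(1)$. Thus $\Lambda_\ess(H)\leq\Lambda_\cR(H)+\|E_j\|$ for every partition of finite range.

Conversely, by Lemma \ref{lem:minimax} we can choose $\psi_n$ inductively, as in Proposition \ref{prop:glue}, with $e_n(\psi_n)\geq\kappa(G)-1/n$. They are orthonormal, so the resulting operator has $\Lambda_\ess\geq\kappa(G)$ and $\Lambda_\cR\leq\eta_M$. Let $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The following lemma is the argument of Lindner and Seidel \cite{LiSe}, in the form needed both here and in Section \ref{sec:closed}.

\begin{lem}\label{lem:LS}
Let $J_n$ be Jacobi operators on graphs $G_n$, with uniformly bounded degrees and coefficients, and assume that $\{G_n\}$ has property A uniformly. Let $\psi_n$ be unit vectors with $\|(J_n-\lambda)\psi_n\|\to0$. Then, along a subsequence, there are $o_n\in\supp\psi_n$ such that $(J_n,G_n,o_n)$ converges to an operator $L$ with $\lambda\in\sigma(L)$.
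\end{lem}

\begin{proof}
We may assume that $\|(J_n-\lambda)\psi_n\|\leq2^{-n}$. By Lemma \ref{lem:loc}, for each $k$ there is $R_k$ such that every $G_n$ has a partition of range $R_k$ with $C_j(J_n)\leq2^{-k}$. Starting from $\psi_n$, apply \eqref{eq:loc} successively for $k=n,n-1,\dots,1$. This produces unit vectors $\varphi_{n,k}$, supported in balls of radius $R_k$, such that
\[
\supp\varphi_{n,1}\subseteq\dots\subseteq\supp\varphi_{n,n}\subseteq\supp\psi_n,\qquad\|(J_n-\lambda)\varphi_{n,k}\|\leq2^{1-k}.
\]
Choose $o_n\in\supp\varphi_{n,1}$, and pass to a subsequence along which the rooted operators converge to some $L$. Since $\varphi_{n,k}$ is supported in $B_{2R_k}(o_n)$, we get $\dist(\lambda,\sigma(L))\leq2^{1-k}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (i)$\Rightarrow$(ii), apply Lemma \ref{lem:LS} to $J_n=H$ and a Weyl sequence. Then $o_n\to\infty$, so $L\in\cR(H)$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial, and (iii)$\Rightarrow$(i) follows from Proposition \ref{prop:kappa}.

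It remains to show that (iv) fails if $G$ is vertex-transitive and $\kappa=\kappa(G)>0$. The idea is to turn the vectors of Lemma \ref{lem:minimax} into ground states of weak potentials, and then to use convexity.

Fix $\varepsilon>0$, let $\rho=\|A\|$, and choose $0<r<\rho<\lambda$ with $\lambda-r\leq\varepsilon/2$. The spectral measure of $\delta_x$ for $A$ does not depend on $x$, so its support is $\sigma(A)$. Hence there is an even $m\geq2$ with $(\delta_x,A^m\delta_x)\geq r^m$ for all $x$. In other words, $A^m-r^m$ has nonnegative entries.

Take finitely supported unit vectors $f_n\geq0$ with $e_n(f_n)\geq\kappa/2$, and put
\[
h_n=\Big(\sum_{k=0}^\infty\lambda^{-k}A^k\Big)\Big(\sum_{i=0}^{m-1}r^{-i}A^i\Big)f_n.
\]
Then $h_n>0$, $h_n\geq f_n$, and $\|h_n\|\leq C$ with $C$ independent of $n$. Multiplying the first factor by $\lambda-A$ gives $\lambda$, and multiplying the second by $A-r$ gives $r^{1-m}(A^m-r^m)$. Therefore $rh_n\leq Ah_n\leq\lambda h_n$ pointwise. The potential $W_n=\lambda-Ah_n/h_n$ thus takes values in $[0,\varepsilon/2]$, and $(A+W_n)h_n=\lambda h_n$. By \eqref{eq:GS}, $A+W_n\leq\lambda$.

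Choose a ball $\Omega_n\supseteq\supp f_n$ so large that $\psi_n=1_{\Omega_n}h_n/\|1_{\Omega_n}h_n\|$ satisfies
\[
(\psi_n,(A+W_n)\psi_n)\geq\lambda-1/n.
\]
Since $\psi_n\geq f_n/C$, we have $e_n(\psi_n)\geq c:=\kappa/(2C^2)$. After moving these objects by automorphisms, we may assume that $\dist(\Omega_n,\Omega_k)\geq n+k$ for $n\neq k$.

Let $W=W_n$ on $\Omega_n$, and $W=0$ elsewhere. A sufficiently distant ball of fixed radius meets at most one $\Omega_n$, so on that ball $W\leq W_n$ for some $n$. Hence $\Lambda_\cR(A+W)\leq\lambda$ by \eqref{eq:top}.

Finally, choose $M$ with $\eta_M<c$, let $Q$ be given by Proposition \ref{prop:glue}, and set $H_t=A+(1-t)W+tQ$ for $0<t\leq1$. Convexity of $\Lambda_\cR$ and the trial vectors $\psi_n$ give
\[
\Lambda_\cR(H_t)\leq(1-t)\lambda+t\eta_M<(1-t)\lambda+tc\leq\Lambda_\ess(H_t).
\]
For $t\leq\varepsilon/(2M)$, the potential of $H_t$ is bounded by $\varepsilon$.
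\end{proof}

\section{Proof of Theorem \ref{thm:defect}}\label{sec:defect}

The identity in (a) is Proposition \ref{prop:kappa}. Both upper bounds come from one partition of unity. Put $q=\sqrt{d-1}$ and $\theta=1-2q/d$, so that $d\theta=d-2\sqrt{d-1}$.

\begin{lem}\label{lem:vector}
Let $(\pi_1,\dots,\pi_d)$ be a random probability vector with $\mathbb E\pi_y=1/d$ for each $y$, and let
\[
g_y=\big(q^2\pi_y+q^{-2}(1-\pi_y)\big)^{1/2}.
\]
Then $\mathbb Eg_y\geq1-\theta$. If $d\geq400$, then also
\[
\mathbb E\Big|\sum_yt_y(g_y-1)\Big|^2\leq d\theta^2\sum_y|t_y|^2\qquad(t\in\mathbb C^d).
\]
\end{lem}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Attach infinite trees to the vertices of degree less than $d$, so as to obtain a $d$-regular graph $\widehat G\supseteq G$. For $x\sim y$ in $\widehat G$, let $P_n^{xy}$ be the distribution at time $n\geq1$ of the non-backtracking random walk that starts at $x$ and first steps to $y$. Then
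\begin{equation}\label{eq:NB}
P_{n+1}^{xy}=q^{-2}\sum_{w\sim y,\ w\neq x}P_n^{yw}.
\end{equation}
Define the probability vectors
\[
\nu_{xy}=\frac1R\sum_{n=1}^RP_n^{xy},\qquad\mu_x=\frac1d\sum_{y\sim x}\nu_{xy}.
\]
For each vertex $z$ of $\widehat G$ let $j_z(x)=\sqrt{\mu_x(z)}$, $x\in V$. This is a partition of unity on $G$ of range $R$, because $j_z$ is supported within distance $R$ of the vertex of $G$ nearest to $z$.

Fix $x$. Shifting the time by one changes $\nu_{xy}$ by at most $2/R$ in $\ell^1$. Applying \eqref{eq:NB} to the edges $(x,y)$ and $(y,x)$, we find that for $y\sim x$ the vector $\mu_y$ is within $2/R$ in $\ell^1$ of
\[
\frac1d\Big(q^2\nu_{xy}+q^{-2}\sum_{y'\sim x,\ y'\neq y}\nu_{xy'}\Big).
\]
Let $z$ be a random vertex with distribution $\mu_x$, and let $\pi_y(z)=\nu_{xy}(z)/(d\mu_x(z))$. This is a random probability vector as in Lemma \ref{lem:vector}, and the last display equals $g_y^2\mu_x$. Since $|\sqrt s-\sqrt t|^2\leq|s-t|$,
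\begin{equation}\label{eq:approx}
\big\|\sqrt{\mu_y}-g_y\sqrt{\mu_x}\big\|_2\leq\sqrt{2/R}.
\end{equation}
It follows that
\[
E_j(x,y)=1-(\sqrt{\mu_x},\sqrt{\mu_y})\leq1-\mathbb Eg_y+\sqrt{2/R}\leq\theta+\sqrt{2/R}.
\]
Hence $\kappa(G)\leq d\theta$.

Now let $d\geq400$. Given $\psi\in\ell^2(V)$, extend it by zero to $\widehat G$. By \eqref{eq:comm}, \eqref{eq:approx} and Lemma \ref{lem:vector},
\begin{align*}
\sum_z|([H,j_z]\psi)(x)|^2&=\Big\|\sum_{y\sim x}\psi(y)\big(\sqrt{\mu_y}-\sqrt{\mu_x}\big)\Big\|_2^2\\
&\leq d\big(\theta+\sqrt{2/R}\big)^2\sum_{y\sim x}|\psi(y)|^2.
\end{align*}
Summing over $x\in V$ gives $C_j(H)\leq d(\theta+\sqrt{2/R})$. Lemma \ref{lem:loc} and the limit $R\to\infty$ yield the bound in (b).

We turn to the examples. For $d\geq3$ there are finite connected $d$-regular graphs $X_n$ whose girths tend to infinity \cite{ES}. By passing to double covers we may take them bipartite. Delete from $X_n$ an edge $\{x_n,y_n\}$ that lies on a cycle, and join $y_n$ to $x_{n+1}$. Call the resulting graph $G_d$.

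Every vertex of $G_d$ other than $x_1$ has degree $d$, and every cycle lies in a single $X_n$. So the only $\cR$-limit of $G_d$ is the $d$-regular tree $T_d$, and $\Sigma(A)=[-2q,2q]$. On the other hand, $\|(A-d)1_{X_n}\|\leq2$ and $|X_n|\to\infty$, so $d\in\sigma_\ess(A)$. This proves sharpness in both (a) and (b).

For the last assertion, subdivide every edge of $G_3$. Let $Q=0$ on the old vertices and $Q=s:=1-1/\sqrt2$ on the new ones. Let $\psi_n$ equal $\pm1$ on the old vertices of $X_n$, according to the bipartition, and $0$ elsewhere. Then $H\psi_n$ vanishes except at the midpoints of the two joining edges. Hence $0\in\sigma_\ess(H)$.

Up to the choice of root, the only $\cR$-limit acts on the subdivided tree $T_3$. With respect to old and new vertices it is
\[
L=\begin{pmatrix}0&B\\B^*&s\end{pmatrix},\qquad BB^*=3+A_{T_3}\geq3-2\sqrt2=2s^2.
\]
For $|\lambda|<s$ we have $\lambda(\lambda-s)<2s^2$. The Schur complement of $L-\lambda$, namely $(\lambda-s)^{-1}(BB^*-\lambda(\lambda-s))$, is therefore invertible. So $\dist(0,\Sigma(H))\geq s>3-2\sqrt2$.
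\end{proof}

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

Both parts rest on the following lemma.

\begin{lem}\label{lem:green}
Let $\mathcal F$ be a compact set of rooted Jacobi operators, with uniformly bounded degrees and coefficients, that is invariant under change of root. Suppose that $\lambda\in\mathbb R$ lies in no $\sigma_\infty(L)$, $L\in\mathcal F$. Then each $L-\lambda$ is invertible on $\ell^2$. There are $C,\varepsilon>0$, independent of $L$, such that the matrix $\Gamma_L$ of the inverse satisfies
\[
\sum_{y:\,\dist(x,y)\geq R}|\Gamma_L(y,x)|\leq Ce^{-\varepsilon R}\qquad\text{for all }x\text{ and }R\geq0.
\]
\end{lem}

\begin{proof}
There is $C_0$ such that $\|f\|_\infty\leq C_0\|(L-\lambda)f\|_\infty$ for all $L\in\mathcal F$ and all bounded $f$. If not, take $L_n$ and $f_n$ with $\|f_n\|_\infty=1$ and $\|(L_n-\lambda)f_n\|_\infty\to0$. Root $L_n$ at a vertex where $|f_n|\geq1/2$. Along a subsequence, $L_n$ converges to some $L\in\mathcal F$ and $f_n$ converges pointwise to a nonzero bounded solution of $Lf=\lambda f$. This contradicts the hypothesis.

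The operator $T=L-\lambda$ on $\ell^\infty$ is the adjoint of $T$ on $\ell^1$. Since the former is bounded below, the latter is onto. It is also injective, because $\ell^1\subseteq\ell^\infty$. So $T$ is invertible on $\ell^1$ and on $\ell^\infty$, with inverses of norm at most $C_0$. The matrix of the inverse is symmetric, and by Schur's test it inverts $T$ on $\ell^2$ as well.

The decay follows from the Combes--Thomas argument \cite{CT}. Let $w(y)=\exp(\varepsilon\min(\dist(x,y),R))$. On $\ell^1$ we have $\|wTw^{-1}-T\|\leq d\|a\|_\infty(e^\varepsilon-1)$, which is at most $1/(2C_0)$ for small $\varepsilon$. Hence $\|wT^{-1}\delta_x\|_1=\|(wTw^{-1})^{-1}\delta_x\|_1\leq2C_0$.
\end{proof}

Let $N(r)=\sup_x|B_r(x)|$. This also bounds the size of the balls in each graph of $\cR(G)$.

\begin{proof}[Proof of Theorem \ref{thm:growth}(a)]
Let $\lambda$ be real and not in $\Sigma_\infty(H)$, and apply Lemma \ref{lem:green} to $\mathcal F=\cR(H)$. For a matrix $Y$, let $\|Y\|_S$ be the supremum of the $\ell^1$ norms of its rows and columns. This norm is submultiplicative and dominates the operator norm on $\ell^2$.

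Take $D>0$ with $\|L-\lambda\|_S\leq D$ for all $L\in\cR(H)$, and $R$ with $Ce^{-\varepsilon R}\leq1/(8D)$. Every $\sigma(L)$ is contained in $\{t:1/C\leq|t-\lambda|\leq D\}$. Choose a real polynomial $p$ that approximates $(t-\lambda)^{-1}$ on this set to within $1/(8DN(R))$.

For any Jacobi operator $J$, let $S_J$ be obtained from $p(J)$ by setting the entries with $\dist(x,y)\geq R$ to zero, and put
\[
Y_J=1-S_J(J-\lambda).
\]
For $L\in\cR(H)$, all entries of $p(L)-\Gamma_L$ are at most $1/(8DN(R))$ in modulus. So $\|S_L-\Gamma_L\|_S\leq1/(4D)$, and therefore $\|Y_L\|_S\leq1/4$.

The $\ell^1$ norms of the row and the column of $Y_J$ at the root depend only on a ball of fixed radius, and are continuous in $J$. By compactness, all but finitely many rows and columns of $Y_H$ have $\ell^1$ norm at most $1/2$. Thus $Y_H$ is the sum of a finite rank operator and an operator of norm at most $1/2$. A Weyl sequence for $\lambda$ would satisfy
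\[
1=\|Y_H\psi_n+S_H(H-\lambda)\psi_n\|\leq\tfrac12+o(1).
\]
Hence $\lambda\notin\sigma_\ess(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(b)]
The function $N$ is submultiplicative, so $\gamma=\lim r^{-1}\log N(r)$ exists. On a rooted graph we write $|x|$ for the distance from $x$ to the root.

Suppose $\gamma=0$, and let $Lf=\lambda f$ with $L\in\cR(H)$ and $f\neq0$ bounded. For every $\varepsilon>0$, the function $\varphi=e^{-\varepsilon|\cdot|}f$ lies in $\ell^2$ and satisfies $\|(L-\lambda)\varphi\|\leq d\|a\|_\infty(e^\varepsilon-1)\|\varphi\|$. So $\lambda\in\sigma(L)\subseteq\sigma_\ess(H)$.

Suppose now that $\gamma>0$. We first show that for each $r$ there is $(G',o)\in\cR(G)$ with
\begin{equation}\label{eq:ball}
|B_r(o)|\geq e^{\gamma r}.
\end{equation}
Let $n_r$ be the maximum of $|B_r(o)|$ over $\cR(G)$. Then $|B_r(x)|\leq n_r$ for all $x$ outside a finite set $K\subset V$. The geodesics of length at most $kr$ that start at a given vertex and avoid $K$ have at most $n_r^k$ endpoints. Cutting any other geodesic at its last vertex in $K$, we obtain $N(kr)\leq(1+(d+1)|K|)n_r^k$. Letting $k\to\infty$ gives \eqref{eq:ball}.

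Fix $\beta\in(\gamma/2,\gamma)$, and set
\[
C_\beta=\sum_{k\geq0}e^{-\beta k}N(k)^{1/2}<\infty,\qquad c=C_\beta^{-2}.
\]
For $(G',o)\in\cR(G)$ define
\[
u(x)=e^{-\beta|x|},\qquad U=-\frac{Au}{u}-\delta_o,\qquad J=A+U.
\]
Then $u\in\ell^2$, $|U|\leq de^\beta+1$, and $Ju=-\delta_o$. We claim that $J\leq-c$.

For each $x\neq o$ choose a neighbor $x'$ closer to $o$, and let $x^{(k)}$ be the $k$th iterate of the map $x\mapsto x'$. Given a finitely supported $f$, put $g(o)=f(o)$ and $g(x)=u(x)(f(x)-f(x'))$ for $x\neq o$. Since $u(x')\geq u(x)$, identity \eqref{eq:GS} gives $\|g\|^2\leq-(uf,J(uf))$. On the other hand, telescoping gives
\[
u(x)f(x)=\sum_{k=0}^{|x|}e^{-\beta k}g(x^{(k)}).
\]
A given vertex equals $x^{(k)}$ for at most $N(k)$ vertices $x$. So $\|uf\|\leq C_\beta\|g\|$, and the claim follows.

Let $\mathcal F$ be the set of all rooted Schr\"odinger operators $L$ on graphs of $\cR(G)$ that satisfy $L\leq-c$ and have potential bounded by $de^\beta+1$. The inequality $L\leq-c$ can be tested on finitely supported vectors, so $\mathcal F$ is compact. It is invariant under change of root, and it contains the operators $J$ above. If $(G',o)$ satisfies \eqref{eq:ball}, then
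\[
\|J^{-1}\delta_o\|_1=\|u\|_1\geq e^{(\gamma-\beta)r}.
\]
This is unbounded in $r$. By Lemma \ref{lem:green}, some $(L,G',o)\in\mathcal F$ must have $0\in\sigma_\infty(L)$.

Choose balls $B_n(v_n)$ in $G$, at mutual distance at least $2$, that are isomorphic as rooted graphs to the balls $B_n(o)$ of $G'$. Copy the potential of $L+c$ onto them, and let the potential be $-M$ elsewhere, where $\eta_M<c$. The resulting operator $H$ has $L+c$ as an $\cR$-limit, so $c\in\Sigma_\infty(H)$. But $L+c\leq0$, and Lemma \ref{lem:wall} gives $H\leq\eta_M<c$.
\end{proof}

\begin{remark*}
Multiply the bounded solution by $(1-|x|/n)_+$ and transfer it to $B_n(v_n)$. This gives approximate eigenfunctions of $H$ in the supremum norm, so $c$ lies in the spectrum of $H$ on $\ell^\infty$. Uniform subexponential growth is therefore necessary for the $\ell^p$ spectra of all Schr\"odinger operators on $G$ to be independent of $p$. For its sufficiency in the case of Laplacians, see \cite{BHK}.
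\end{remark*}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

\begin{proof}
Suppose that $\cR(G)$ has property A uniformly, and let $\lambda\in\overline{\Sigma(H)}$. There are $L_n\in\cR(H)$ and unit vectors $\psi_n$ with $\|(L_n-\lambda)\psi_n\|\to0$. The set $\cR(H)$ is closed and invariant under change of root, so the operator given by Lemma \ref{lem:LS} belongs to it. Thus $\lambda\in\Sigma(H)$.

Otherwise, there are $c>0$ and $(G_n,o_n)\in\cR(G)$ with $\kappa_n(G_n)>2c$ for all $n$. By Lemma \ref{lem:minimax} there is a unit vector $\psi_n\geq0$ on $G_n$, with finite support $F_n$, such that $e_n(\psi_n)>2c$. Let $U_n$ be given by Lemma \ref{lem:mult} with $R=n$, and fix $M$ with $\eta_M<c$.

For $t\geq0$, consider the Schr\"odinger operator on $G_n$ whose potential is $\max(U_n-t,-M)$ on $F_n$ and $-M$ elsewhere. The top of its spectrum is continuous in $t$, exceeds $2c$ at $t=0$, and is negative at $t=M$. We may thus choose $t$ so that this operator, which we call $L_n$, satisfies
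\[
\Lambda(L_n)=(2-1/n)c.
\]
By Lemmas \ref{lem:wall} and \ref{lem:mult},
\begin{equation}\label{eq:small}
(\varphi,L_n\varphi)\leq\eta_M\|\varphi\|^2\quad\text{if $\varphi$ is supported in a ball of radius }n.
\end{equation}

Take $r_n$ with $F_n\subseteq B_{r_n}(o_n)$, and a sequence $n(1),n(2),\dots$ in which every positive integer occurs infinitely often. Choose disjoint balls $D_i$ in $G$ such that $D_i$ is isomorphic, as a rooted graph, to the ball of radius $r_{n(i)}+i$ about $o_{n(i)}$. Copy the potential of $L_{n(i)}$ onto $D_i$, and let the potential be $-M$ elsewhere. Every $L_n$ is an $\cR$-limit of the resulting operator $H$. Hence $2c\in\overline{\Sigma(H)}$.

Let $L$ be an $\cR$-limit of $H$ along $v_k$. If the distance from $v_k$ to the union of the copies of the sets $F_n$ tends to infinity, then $L$ has constant potential $-M$, and $\Lambda(L)<0$. If not, then along a subsequence $v_k$ stays within a bounded distance of the copy in $D_{i_k}$, where $i_k\to\infty$. In this case $L$ is a limit of the operators $L_{n(i_k)}$, rooted within a bounded distance of $F_{n(i_k)}$.

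Along a further subsequence, either $n(i_k)$ is a constant $n$, or $n(i_k)\to\infty$. In the first case $L$ is $L_n$ with some root. In the second, $\Lambda(L)\leq\eta_M$ by \eqref{eq:small}. So $\Lambda(L)<2c$ in every case, and $2c\notin\Sigma(H)$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:vector}}

\begin{proof}
The definition of $g_y$ gives $\mathbb Eg_y^2=1$ and $\sum_yg_y^2=d$, whence $\sum_yg_y\leq d$. By concavity of the square root,
\[
g_y=q^{-1}+(q-q^{-1})\pi_y+r_y,\qquad0\leq r_y\leq g_y.
\]
Since $q^{-1}+(q-q^{-1})/d=2q/d=1-\theta$, the first claim follows.

For the second, it suffices to treat real $t$ with $s=\sum_yt_y\geq0$. Put
\[
t_y^\circ=t_y-\frac sd,\qquad\tau^2=\sum_y(t_y^\circ)^2,\qquad s_-=\sum_y(t_y)_-,
\]
where the subscripts $\pm$ denote positive and negative parts. Then $d\sum_yt_y^2=s^2+d\tau^2$. The Cauchy--Schwarz inequality gives $(s+2s_-)^2\leq s^2+d\tau^2$, that is,
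\begin{equation}\label{eq:neg}
4s_-(s+s_-)\leq d\tau^2.
\end{equation}
Let $X=\sum_yt_y(g_y-1)$. We estimate $X_+$ and $X_-$ in the norm $\|\cdot\|$ of $L^2$.

Because $\sum_yt_y^\circ=0$ and $\sum_yg_y\leq d$, we have $X\leq\sum_y(t_y^\circ)_+g_y$. Therefore
\[
\|X_+\|\leq\sum_y(t_y^\circ)_+=\frac12\sum_y|t_y^\circ|\leq\frac12\sqrt d\,\tau.
\]
Next, $-X=Y-\sum_yt_yr_y\leq Y+\sum_y(t_y)_-g_y$, where
\[
Y=\sum_y\pi_y\big(\theta s-(q-q^{-1})t_y^\circ\big).
\]
By Jensen's inequality,
\[
\|Y\|^2\leq\frac1d\sum_y\big(\theta s-(q-q^{-1})t_y^\circ\big)^2\leq\theta^2s^2+\tau^2.
\]
In particular $\|Y\|\leq s+\tau$. Using \eqref{eq:neg}, we obtain
\begin{align*}
\|X_-\|^2\leq(\|Y\|+s_-)^2&\leq\theta^2s^2+\tau^2+2s_-(s+\tau)+s_-^2\\
&\leq\theta^2s^2+\Big(1+\frac d2+\sqrt d\Big)\tau^2.
\end{align*}
Adding the two estimates,
\[
\mathbb EX^2\leq\theta^2s^2+\Big(\frac34+\frac1{\sqrt d}+\frac1d\Big)d\tau^2.
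\]
For $d\geq400$ the bracket is at most $0.8025$, while $\theta^2\geq(1-2/\sqrt d)^2\geq0.81$. Hence $\mathbb EX^2\leq\theta^2(s^2+d\tau^2)=d\theta^2\sum_yt_y^2$.
\end{proof}

\end{document}
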